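\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\si}{\sigma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Sel}{{\mathcal S}^\sharp}
\newcommand{\Fb}{\overline{F}}

\begin{document}

\title[]{The functional equation of the standard twist without smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Kaczorowski and Perelli proved that the standard twist of an $L$-function in the extended Selberg class satisfies a functional equation of Hurwitz-Lerch type, up to an error function. We give a short proof, which consists in applying one linear operator to the functional equation of the $L$-function. No smoothing and no previous knowledge of the twist are needed. The proof also yields the meromorphic continuation and the residues of the twist, and sharpens the bound for the error function to $O(|t|^{-1/2})$.

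\vskip.5cm
\section{Introduction}

{\bf 1.1. The problem.}
Let $F(s)=\sum_{n\geq1}a(n)n^{-s}$ be a function of degree $d\geq1$ in the extended Selberg class $\Sel$, and let $\alpha>0$. The standard twist of $F(s)$ is
\[
F(s,\alpha)=\sum_{n=1}^\infty\frac{a(n)}{n^s}\,e^{-2\pi i\alpha n^{1/d}}\qquad(\Re s>1).
\]
Kaczorowski and Perelli \cite{KP05},\cite{KP16} continued it to $\CC$, located its poles and bounded its growth. They found a functional equation for it when $F(s)$ comes from a cusp form of half-integral weight \cite{KP20}, and Zaghloul \cite{Z} treated the case $d=1$. The functional equation for arbitrary $F(s)$ is Theorem 2 of \cite{KP21}, the main result of that paper; see also the survey \cite{KP22}. Our purpose is to simplify its proof, which is the only one we know of.

The proof in \cite{KP21} inserts a factor $e^{-n^{1/d}/X}$ in the series, as does the recent work \cite{KP26} on the continuation of multiple twists. In \cite{KP21} the limit $X\to\infty$ is taken outside the half-plane of absolute convergence. To identify the limit one needs the earlier theory of $F(s,\alpha)$, and two sums which diverge with $X$ must be shown to cancel. The error function is then bounded in several ranges, by repeated use of the Phragm\'en-Lindel\"of theorem. Finally, a separate argument removes a normalization of $F(s)$.

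We show that all these steps can be avoided. When $\Re s$ is large, the relevant Mellin-Barnes integrals converge absolutely without smoothing. We prove the functional equation there, and a single integral estimate then gives both the continuation and the bound.

\medskip
{\bf 1.2. Definitions and notation.}
We write $s=\si+it$ and $\overline f(s)=\overline{f(\overline s)}$, and $\int_{(b)}$ is taken upwards along the line $\Re w=b$. A non-zero Dirichlet series $F(s)$ belongs to $\Sel$ if it converges absolutely for $\si>1$, if $(s-1)^mF(s)$ is entire of finite order for some integer $m\geq0$, and if
\[
\gamma(s)F(s)=\omega\overline\gamma(1-s)\Fb(1-s),\qquad
\gamma(s)=Q^s\prod_{j=1}^r\Gamma(\lambda_js+\mu_j),
\]
where $|\omega|=1$, $Q>0$, $\lambda_j>0$ and $\Re\mu_j\geq0$. It is classical that $F(s)$ then has polynomial growth in vertical strips. We use the invariants
\begin{gather*}
d=2\sum_{j=1}^r\lambda_j,\qquad q=(2\pi)^dQ^2\prod_{j=1}^r\lambda_j^{2\lambda_j},\qquad
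\omega_F=\omega\prod_{j=1}^r\lambda_j^{-2i\Im\mu_j},\\
\xi_F=\sum_{j=1}^r(2\mu_j-1),\qquad \theta_F=\frac{\Im\xi_F}{d},
\end{gather*}
and for $\ell\in\ZZ$ we put
\[
s_\ell=\frac{d+1}{2d}-\frac\ell d,\quad s_\ell^*=s_\ell-i\theta_F,\quad
n_\alpha=q\Big(\frac\alpha d\Big)^d,\quad A=\frac{q^{1/d}}{2\pi d},\quad z=2\pi i\alpha .
\]
Here $\arg z=\pi/2$, and $a(n_\alpha)=0$ if $n_\alpha$ is not an integer.

By the reflection formula, the functional equation reads $F(s)=h_F(s)G(s)$ with
\begin{gather*}
h_F(s)=\frac{\omega Q^{1-2s}}{(2\pi)^r}\prod_{j=1}^r
\Gamma\big(\lambda_j(1-s)+\overline\mu_j\big)\Gamma(1-\lambda_js-\mu_j),\\
G(s)=S_F(s)\Fb(1-s),\qquad
S_F(s)=\prod_{j=1}^r2\sin\big(\pi(\lambda_js+\mu_j)\big)=\sum_{j=-N}^Na_je^{i\pi d\omega_js}.
\end{gather*}
Here $-\frac12=\omega_{-N}<\dots<\omega_N=\frac12$ and $a_{-N}=e^{-i\pi\xi_F/2}$. By its definition $G(s)$ can have a pole only at $s=0$, where $F(s)/h_F(s)$ is regular. Hence {\it $G(s)$ is entire}. For $\si<0$ we have
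\begin{equation}\label{G}
G(s)=\sum_{j,n}G_{j,n}(s)\ll e^{\frac\pi2d|t|},\qquad
G_{j,n}(s)=a_je^{i\pi d\omega_js}\,\frac{\overline{a(n)}}{n^{1-s}},
\end{equation}
the sum being over $-N\leq j\leq N$ and $n\geq1$.

Three objects enter the functional equation of $F(s,\alpha)$. First, let
\[
g_\ell(s)=\frac{\omega_F}{\sqrt{2\pi}}\,A^{d(\frac12-s)}\,\Gamma\big(d(s_\ell^*-s)\big).
\]
The {\it structural coefficients} $d_0,d_1,\dots$ are the unique numbers such that for every $k\geq0$ and $\varepsilon>0$
\begin{equation}\label{exp}
h_F(s)=\sum_{\ell=0}^kd_\ell g_\ell(s)+O\big(|g_{k+1}(s)|\big)
\qquad\big(s\to\infty,\ |\arg(-s)|\leq\pi-\varepsilon\big).
\end{equation}
Their existence is proved in Lemma A of the Appendix. Next, for $\si<0$ and $\ell\geq0$ let
\begin{equation}\label{dual}
\Fb_\ell(1-s,\alpha)=\sum_{j,n}G_{j,n}(s)(1+\eta_{j,n})^{d(s-s_\ell^*)},\qquad
\eta_{j,n}=e^{i\pi(\frac12-\omega_j)}\Big(\frac{n_\alpha}n\Big)^{1/d},
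\end{equation}
where the arguments of $\eta_{j,n}$ and $1+\eta_{j,n}$ lie in $[0,\pi]$. We have $\eta_{j,n}=-1$ only for $(j,n)=(-N,n_\alpha)$. This term is omitted; in other words, {\it we set $0^\rho=0$ for every $\rho\in\CC$}. Finally, if $\sum_{m=1}^{m_F}\gamma_m(s-1)^{-m}$ is the polar part of $F(s)$ at $s=1$, let
\[
R(s,\alpha)=\sum_{m=1}^{m_F}\frac{d^m\gamma_m}{(m-1)!}\,
\frac{\partial^{m-1}}{\partial w^{m-1}}\big(\Gamma(w)z^{-w}\big)\Big|_{w=ds}.
\]
Thus, for $t\neq0$, $R(1-s,\alpha)$ is the residue of $F(s+w/d)\Gamma(w)z^{-w}$ at $w=d(1-s)$. These are the $d_\ell$, $\Fb_\ell$ and $R$ of \cite{KP21}.

\medskip
{\bf 1.3. Main results.}
In all statements $F\in\Sel$ has degree $d\geq1$, and $\alpha>0$. Implied constants may depend on $F$, $\alpha$ and the indices $k,\ell,K$, and are locally uniform in $\si$. We first record the easy part of \cite[Theorem 1]{KP21}, which is all we need about \eqref{dual}.

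\medskip
{\bf Theorem 1.} {\sl For every $\ell\geq0$ the function $\Fb_\ell(1-s,\alpha)$ is entire, and for $\si<0$ it is $O(e^{\frac\pi2d|t|})$.}

\medskip
The main result is the following.

\medskip
{\bf Theorem 2.} {\sl The twist $F(s,\alpha)$ continues meromorphically to $\CC$, and for every integer $k\geq0$
\begin{equation}\label{FE}
\begin{split}
F(s,\alpha)=\frac{\omega_F}{\sqrt{2\pi}}\Big(\frac{q^{1/d}}{2\pi d}\Big)^{d(\frac12-s)}
\sum_{\ell=0}^k&d_\ell\,\Gamma\big(d(s_\ell^*-s)\big)\Fb_\ell(1-s,\alpha)\\
&+R(1-s,\alpha)+H_k(s,\alpha).
\end{split}
\end{equation}
The function $H_k(s,\alpha)$ is meromorphic on $\CC$, has all its poles on the lines $t=0$ and $t=-\theta_F$, and is holomorphic for $s_{k+1}<\si<s_k$. If $s_{k+1}\leq\si\leq s_k$ and $\si<0$, then}
\begin{equation}\label{bound}
H_k(s,\alpha)\ll|t|^{-1/2}\qquad(|t|\to\infty).
\end{equation}

\medskip
This contains \cite[Theorem 2]{KP21}, where the bound is $|t|^{-\theta}$ with some $\theta=\theta(d)>0$. The exponent obtained there is $-1/2+\varepsilon$, and may be weaker near $\si=0$. The proof also gives the polar structure of the twist, due to \cite{KP05} and \cite[Theorem 3]{KP21}.

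\medskip
{\bf Theorem 3.} {\sl The only singularities of $F(s,\alpha)$ are at most simple poles at the points $s_\ell^*$, $\ell\geq0$, with residues}
\[
\frac{d_\ell}d\,\frac{\omega_F}{\sqrt{2\pi}}\,e^{-i\frac\pi2(\xi_F+ds_\ell^*)}
A^{d(\frac12-s_\ell^*)}\,\frac{\overline{a(n_\alpha)}}{n_\alpha^{1-s_\ell^*}}.
\]

\medskip
The proof is guided by a formal observation. Expanding $e^{-zn^{1/d}}$ suggests that twisting is the operator
\begin{equation}\label{formal}
\Phi(s)\longmapsto\sum_{\nu\geq0}\frac{(-z)^\nu}{\nu!}\,\Phi\Big(s-\frac\nu d\Big).
\end{equation}
Applied to $g_\ell(s)G_{j,n}(s)$, the same operator produces the binomial series of the power in \eqref{dual}. So \eqref{FE} should be the image of $F\approx\sum d_\ell g_\ell G$. The series \eqref{formal} may diverge, and in Section 3 we replace its tail by an integral.

\smallskip
{\bf Remark 1.1.} The expansion \eqref{exp} and its use together with the beta integral are due to Kaczorowski and Perelli \cite{KP21}. So are the observation that $G(s)$ is entire and the binomial argument of Section 2, and our estimate in Section 3.3 is a variant of their Lemma B. The passage from a series like \eqref{formal} to a Mellin-Barnes integral is classical, and underlies Ramanujan's master theorem \cite[Chapter XI]{H}. Our contribution is to work without smoothing, on the boundary of the sectors of convergence, with one line of integration serving for all $\si$ from the strip in \eqref{bound} to the half-plane $\si>1$. \qed

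\smallskip
{\bf Remark 1.2.} We quote \cite{KP21} from its arXiv version. There the $\Gamma$-factors in \eqref{FE} are also written as $\Gamma(d(1-s)-e_\ell)$. For the two forms to agree, the term $i\theta_F$ in the definition of $e_\ell$ has to be read as $id\theta_F$. \qed

\bigskip
\section{Proof of Theorem 1}

Since $Az=in_\alpha^{1/d}$, for every $w\in\CC$ we have
\begin{equation}\label{shift}
G_{j,n}\Big(s+\frac wd\Big)(Az)^{-w}=G_{j,n}(s)\,\eta_{j,n}^{-w}.
\end{equation}
Write $\rho=d(s-s_\ell^*)$, and for an integer $M\geq0$ let
\[
B_M(\eta,\rho)=(1+\eta)^\rho-\sum_{0\leq\nu<M}\binom\rho\nu\eta^\nu.
\]
From \eqref{G}, \eqref{dual} and \eqref{shift} with $w=-\nu$ we get, for $\si<0$,
\begin{equation}\label{cont}
\Fb_\ell(1-s,\alpha)=\sum_{0\leq\nu<M}\binom\rho\nu(Az)^\nu G\Big(s-\frac\nu d\Big)
+\sum_{j,n}G_{j,n}(s)B_M(\eta_{j,n},\rho).
\end{equation}
The first sum is entire. By Taylor's formula $B_M(\eta_{j,n},\rho)\ll n^{-M/d}$ locally uniformly in $s$, so the second sum is holomorphic for $\si<M/d$. Thus \eqref{cont} continues $\Fb_\ell(1-s,\alpha)$ to this half-plane, and $M$ is arbitrary.

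For the bound, note that the non-zero numbers $|1+\eta_{j,n}|$ are bounded away from $0$ and $\infty$. Hence, with $\varphi=\arg(1+\eta_{j,n})$, the general term of \eqref{dual} is
\[
\ll|a(n)|\,n^{\si-1}e^{-dt(\pi\omega_j+\varphi)}.
\]
But $0\leq\varphi\leq\arg\eta_{j,n}=\pi/2-\pi\omega_j$, so $|\pi\omega_j+\varphi|\leq\pi/2$. Summing over $j$ and $n$ completes the proof. \qed

\bigskip
\section{Proof of Theorems 2 and 3}

{\bf 3.1. The twisting operator.}
We call $c\in\RR$ {\it admissible} for $s$ if $b=d(c-\si)$ is not an integer. In this case let $M$ be the number of integers $\nu\geq0$ with $\si-\nu/d>c$, so that $M>d(\si-c)$. For a meromorphic function $\Phi$ we define
\begin{equation}\label{T}
T_c\Phi(s)=\sum_{0\leq\nu<M}\frac{(-z)^\nu}{\nu!}\,\Phi\Big(s-\frac\nu d\Big)
+\frac1{2\pi i}\int_{(b)}\Phi\Big(s+\frac wd\Big)\Gamma(w)z^{-w}\dd w,
\end{equation}
provided no point $s-\nu/d$ with $\nu\geq0$ is a pole of $\Phi$ and the integral converges absolutely. On the line of integration we write $s+w/d=c+iv$. By Stirling's formula
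\begin{equation}\label{kernel}
\Gamma(w)z^{-w}\ll(1+|v-t|)^{d(c-\si)-\frac12},
\end{equation}
uniformly as long as $b$ is bounded and $w$ stays away from the poles of $\Gamma(w)$.

The sum in \eqref{T} consists of the residues of the integrand at the poles of $\Gamma(w)$ to the right of the line. Hence crossing such a pole does not change $T_c\Phi(s)$, and Cauchy's theorem gives the following rule.

\smallskip\noindent
$(*)$ {\it If $c<c'$ and the integrand tends to $0$ uniformly between the two lines as $|v|\to\infty$, then $T_{c'}\Phi(s)-T_c\Phi(s)$ is the sum of its residues at the poles of $\Phi(s+w/d)$ between the lines.}

\smallskip
From now on $K$ is any integer with $s_K\leq0$, and $s_{K+1}<c<s_K$. In particular $c<0$.

\medskip
{\bf 3.2. The main terms.}
Both sides of \eqref{FE} come from the operator $T_c$.

\medskip
{\bf Lemma 3.1.} {\sl Let $\si$ be sufficiently large, let $t>|\theta_F|$, and let $c$ and $2$ be admissible for $s$. Then
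\[
T_cF(s)=F(s,\alpha)-R(1-s,\alpha),
\]
and for $0\leq\ell\leq K$}
\[
T_c(g_\ell G)(s)=g_\ell(s)\Fb_\ell(1-s,\alpha).
\]

{\it Proof.} Apply Lemma B(i) of the Appendix with $y=zn^{1/d}$ and $b=d(2-\si)$, multiply by $a(n)n^{-s}$ and sum over $n$. All series and integrals converge absolutely, and we obtain $F(s,\alpha)=T_2F(s)$. For large $\si$ the decay in \eqref{kernel} outweighs the polynomial growth of $F$ between the abscissae $c$ and $2$. Hence $(*)$ gives $T_2F(s)-T_cF(s)=R(1-s,\alpha)$, and the first identity follows.

For the second, let $b=d(c-\si)$ and $\rho=d(s-s_\ell^*)$. Then $\rho\notin\ZZ$, and $0<\Re\rho<-b$ because $c<s_\ell<\si$. By definition
\[
g_\ell\Big(s+\frac wd\Big)z^{-w}=g_\ell(s)\,\frac{\Gamma(-\rho-w)}{\Gamma(-\rho)}\,(Az)^{-w},
\]
and $w=-\nu$ gives the identity of meromorphic functions
\begin{equation}\label{binom}
\frac{(-z)^\nu}{\nu!}\,g_\ell\Big(s-\frac\nu d\Big)=g_\ell(s)\binom\rho\nu(Az)^\nu.
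\end{equation}
So the finite sum in $T_c(g_\ell G)(s)$ is $g_\ell(s)$ times the first sum in \eqref{cont}. Since $c<0$, we may insert \eqref{G} in the integral. By \eqref{shift} and Lemma B(ii) it becomes
\[
g_\ell(s)\sum_{j,n}\frac{G_{j,n}(s)}{2\pi i}\int_{(b)}
\frac{\Gamma(-\rho-w)\Gamma(w)}{\Gamma(-\rho)}\,\eta_{j,n}^{-w}\dd w
=g_\ell(s)\sum_{j,n}G_{j,n}(s)B_M(\eta_{j,n},\rho).
\]
Termwise integration is justified because, for fixed $s$, the term $(j,n)$ of the integrand is $\ll|a(n)|n^{c-1}|w|^{-1-\Re\rho}$. Finally, \eqref{cont} is valid at $s$, since $M>d(\si-c)>d\si$. \qed

\medskip
{\bf 3.3. The remainder.}
Let
\[
\Delta(s)=F(s)-\sum_{\ell=0}^Kd_\ell g_\ell(s)G(s),\qquad
P=\Big\{1+\frac\nu d:\nu=0,1,\dots\Big\}\cup\{s_\ell^*:\ell\in\ZZ\}.
\]
As $G(s)$ is entire, $\Delta(s)$ has all its poles in $P$, and has none with $\si<s_K$. Moreover $F=h_FG$, so \eqref{G}, \eqref{exp} and Stirling's formula give
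\begin{equation}\label{Delta}
\Delta(s)\ll|g_{K+1}(s)|\,e^{\frac\pi2d|t|}\ll|t|^{d(s_{K+1}-\si)-\frac12}
\qquad(\si<0,\ |t|\to\infty).
\end{equation}

\medskip
{\bf Lemma 3.2.} {\sl For $\si>s_{K+1}$, the function $E_K(s)=T_c\Delta(s)$ does not depend on the admissible $c\in(s_{K+1},s_K)$, and is meromorphic with all its poles in $P$. If $s_K\leq\si<0$, then $E_K(s)\ll|t|^{-1/2}$ as $|t|\to\infty$.}

\medskip
{\it Proof.} Put $V=1+|v|$ and $W=1+|v-t|$. By \eqref{kernel} and \eqref{Delta} the integrand of $T_c\Delta(s)$ is
\begin{equation}\label{integrand}
\ll V^{d(s_{K+1}-c)-\frac12}\,W^{d(c-\si)-\frac12}.
\end{equation}
The exponents add up to $d(s_{K+1}-\si)-1<-1$. So the integral converges absolutely, and by $(*)$ the value $T_c\Delta(s)$ is independent of $c$ for $s\notin P$. Near any given point we can keep $c$ and $M$ fixed. There the integral, written in the variable $v$, converges uniformly and is holomorphic in $s$. The finite sum is meromorphic, with poles in $P$ since $P+1/d\subset P$.

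Now let $s_K\leq\si<0$. Both exponents in \eqref{integrand} are then less than $-1/2$, and their sum is at most $-2$. Since $\max(V,W)\geq|t|/2$, the integrand is
\[
\ll\max(V,W)^{-1/2}\min(V,W)^{-3/2}\ll|t|^{-1/2}\big(V^{-3/2}+W^{-3/2}\big),
\]
so the integral is $O(|t|^{-1/2})$. By \eqref{Delta} the same bound holds for each term of the finite sum, because there $s_{K+1}<\si-\nu/d<0$. \qed

\medskip
{\bf 3.4. Proof of Theorem 2.}
Apply $T_c$ to $F=\sum_{\ell\leq K}d_\ell g_\ell G+\Delta$. By Lemma 3.1,
\begin{equation}\label{main}
F(s,\alpha)=\sum_{\ell=0}^Kd_\ell g_\ell(s)\Fb_\ell(1-s,\alpha)+R(1-s,\alpha)+E_K(s)
\end{equation}
on a non-empty open subset of the half-plane $\si>1$. The right hand side is meromorphic for $\si>s_{K+1}$, and $K$ is arbitrarily large. Hence $F(s,\alpha)$ continues to $\CC$, and \eqref{FE} defines a meromorphic function $H_k(s,\alpha)$ on $\CC$. For $K\geq k$ and $\si>s_{K+1}$ we have
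\begin{equation}\label{H}
H_k(s,\alpha)=\sum_{k<\ell\leq K}d_\ell g_\ell(s)\Fb_\ell(1-s,\alpha)+E_K(s).
\end{equation}
By Theorem 1 and Lemma 3.2, all poles of $H_k(s,\alpha)$ therefore belong to $P$. This set lies on the lines $t=0$ and $t=-\theta_F$. It misses the strip $s_{k+1}<\si<s_k$, since $s_k\leq s_0\leq1$.

If $s_{k+1}\leq\si<0$, we may take $K=k+1$ in \eqref{H}. Then Theorem 1, Stirling's formula and Lemma 3.2 give
\[
H_k(s,\alpha)\ll|t|^{d(s_{k+1}-\si)-\frac12}+|t|^{-1/2}\ll|t|^{-1/2},
\]
and Theorem 2 is proved. \qed

\medskip
{\bf 3.5. Proof of Theorem 3.}
We work near an arbitrary point of $\CC$, with $K$ large and $c$ and $M$ fixed. Insert \eqref{cont} and \eqref{T} in \eqref{main}, and combine the finite sums by means of \eqref{binom}. Up to a holomorphic function, $F(s,\alpha)$ then equals
\[
\Big\{R(1-s,\alpha)+\sum_{0\leq\nu<M}\frac{(-z)^\nu}{\nu!}F\Big(s-\frac\nu d\Big)\Big\}
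+\sum_{\ell=0}^Kd_\ell g_\ell(s)\sum_{j,n}G_{j,n}(s)B_M\big(\eta_{j,n},d(s-s_\ell^*)\big).
\]
For $t\neq0$, the expression in braces is the sum of all residues of $F(s+w/d)\Gamma(w)z^{-w}$ with $\Re w>b$. Locally it is an integral over a fixed closed contour, so its singularities are removable.

The poles of $g_\ell(s)$ are simple, and occur where $d(s-s_\ell^*)=m\in\{0,1,\dots\}$. At such a point $M>d(\si-c)>m$. By the binomial theorem $B_M(\eta,m)=0$, with the single exception $B_M(-1,0)=-1$, which comes from the convention $0^\rho=0$. Hence only the term $(j,n)=(-N,n_\alpha)$ can produce a pole, and only at $s=s_\ell^*$. There $\Gamma(d(s_\ell^*-s))$ has residue $-1/d$, and
\[
G_{-N,n_\alpha}(s_\ell^*)=e^{-i\frac\pi2(\xi_F+ds_\ell^*)}\,\overline{a(n_\alpha)}\,n_\alpha^{s_\ell^*-1}.
\]
This gives the stated residue. \qed

\bigskip
\section{Appendix}

It remains to prove two facts about the $\Gamma$ function.

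\medskip
{\bf Lemma A.} {\sl There is a unique sequence $d_0,d_1,\dots$ satisfying \eqref{exp}.}

\medskip
{\it Proof.} Put $x=-ds$. Let $[1]$ denote any function with an asymptotic expansion $1+c_1x^{-1}+c_2x^{-2}+\cdots$ as $x\to\infty$ in $|\arg x|\leq\pi-\varepsilon$. For fixed $\lambda>0$ and $a\in\CC$, Stirling's formula states that
\[
\Gamma(\lambda x+a)=\sqrt{2\pi}\,(\lambda x)^{\lambda x+a-\frac12}e^{-\lambda x}\,[1].
\]
Thus the $j$-th pair of $\Gamma$-factors in $h_F(s)$ equals
\[
2\pi\,(\lambda_jx/d)^{\lambda_j(1-2s)-2i\Im\mu_j}\,e^{-2\lambda_jx/d}\,[1].
\]
Multiply over $j$, and apply Stirling's formula to $g_\ell(s)$ as well. With
\[
Y(s)=\omega_FA^{d(\frac12-s)}x^{d(\frac12-s)-id\theta_F}e^{-x}
\]
we find
\[
h_F(s)=d^{id\theta_F}\,Y(s)\,[1],\qquad g_\ell(s)=x^{-\ell}\,Y(s)\,[1].
\]
After division by $Y(s)$, \eqref{exp} says that the coefficients of $1,x^{-1},\dots,x^{-k}$ agree on both sides. This is a triangular linear system for $d_0,\dots,d_k$ with diagonal entries $1$. \qed

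\medskip
{\bf Lemma B.} {\sl Let $M\geq1$ be an integer and $-M<b<1-M$.

{\rm(i)} If $b<-1/2$, $y\neq0$ and $|\arg y|\leq\pi/2$, then
\[
\frac1{2\pi i}\int_{(b)}\Gamma(w)y^{-w}\dd w=e^{-y}-\sum_{0\leq\nu<M}\frac{(-y)^\nu}{\nu!}.
\]

{\rm(ii)} If $0<\Re\rho<-b$, $\rho\notin\ZZ$, $\eta\neq0$ and $0\leq\arg\eta\leq\pi$, then
\[
\frac1{2\pi i}\int_{(b)}\Gamma(-\rho-w)\Gamma(w)\eta^{-w}\dd w=\Gamma(-\rho)B_M(\eta,\rho).
\]
Uniformly in $y$ and $\eta$, the integrands are $O(|y|^{-b}|w|^{b-\frac12})$ and $O(|\eta|^{-b}|w|^{-1-\Re\rho})$, respectively.}

\medskip
{\it Proof.} The bounds follow from Stirling's formula. For the identities we start from the Mellin inversions of Euler's gamma and beta integrals \cite[Section 3.3]{PK}:
\begin{align*}
\frac1{2\pi i}\int_{(b_0)}\Gamma(w)y^{-w}\dd w&=e^{-y}&&(|\arg y|<\pi/2),\\
\frac1{2\pi i}\int_{(b_0)}\Gamma(-\rho-w)\Gamma(w)\eta^{-w}\dd w&=\Gamma(-\rho)(1+\eta)^\rho&&(|\arg\eta|<\pi),
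\end{align*}
where $b_0>0$ and $\Re\rho<-b_0$. In these open sectors the integrands decay exponentially. Moving the line to $\Re w=b$, across the poles $w=0,-1,\dots,1-M$, we obtain the formulae in (i) and (ii) there. The second is obtained for $\Re\rho<0$, and extends to non-integral $\rho$ with $\Re\rho<-b$ by analytic continuation.

Under the hypotheses of the lemma the above bounds are integrable. Hence both integrals are continuous up to the boundary of the sectors. So are the right hand sides; at $\eta=-1$ this holds because $(1+\eta)^\rho\to0$ when $\Re\rho>0$. \qed

\bigskip
\end{document}
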